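\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.65cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Res}{\mathsf R}
\newcommand{\sg}{\mathsf S}
\newcommand{\ball}{\mathrm B}
\newcommand{\1}{\mathbf 1}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\tin}{\theta_{\mathrm{in}}}
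\newcommand{\mL}{\mu_{\mathrm{LED}}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of local determination\\ of low-energy states in gapped fermion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lattice fermions with a gapped quadratic interaction and a many-body perturbation, both decaying polynomially or stretched exponentially.
Teufel showed that, under ground-state transport and local excitation detectability, changing the interaction outside a region \(U\) has only a decaying effect on observables deep inside \(U\), throughout a fixed low-energy window.
We give a short, self-contained proof of this theorem with the same window, decay exponents, support exponents and matrix amplification.

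The proof measures the dependence of an operator on a site by the change caused by resetting that site to the vacuum.
These oscillations obey a Gronwall inequality, their sum satisfies a self-improving bound that yields the long-range propagation estimate, and a telescoping sum converts excitation densities into local expectations.
The cell-partition condition and the exponential support-size weight of the original theorem are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The edge of a topological insulator carries excitations far below the bulk gap, and a strong impurity can do the same.
One expects that such excitations cannot be seen far inside the material.
Teufel \cite[Theorem~3.1]{T} proved this for interacting fermions with long-range couplings.
Let \(\Phi_\lambda\) be the bulk interaction, \(\omega_\lambda\) its ground state, and \(g\) the gap of its quadratic part.
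Let \(L\ge0\) implement the dynamics of an interaction that agrees with \(\Phi_\lambda\) in a region \(U\) and is arbitrary outside it.
Then, with \(P=\1_{[0,3g/4]}(L)\) and \(A\) supported in \(Y\),
\[
 \|P(\pi(A)-\omega_\lambda(A)\1)P\|\le C(1+|Y|)^q\|A\|\,G(\dist(Y,U^c)),
\]
where \(G\) decays polynomially or stretched exponentially.
The theorem is nonperturbative.
It rests on two hypotheses, ground-state transport and local excitation detectability (LED), which hold at weak coupling.

The proof in \cite{T} occupies Sections~4--7 and~8.1 of that paper.
It also imports long-range Lieb--Robinson bounds, estimates on boundary commutator sums, and composition rules for quasi-local maps from two companion papers.
We keep its outline and replace this machinery by one quantity, the \emph{oscillation}
\[
 \osc_yT=\|T-\Res_yT\|,
\]
where \(\Res_y\) resets the site \(y\) to the vacuum.
Weighted sums of oscillations are preserved up to a constant by quasi-local flows, so that flows can be composed without any decomposition into shells.
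They control both the difference between two dynamics and the distance of a state from the vacuum.
They also behave identically for even, odd and matrix-valued operators.
No estimate from \cite{T} or its companion papers is used.

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:results} states the results and discusses earlier work.
Sections~\ref{sec:osc}--\ref{sec:proof} contain the complete proof of the main theorem.
Section~\ref{sec:weak}, which that proof does not use, verifies LED at weak coupling with the same tools.

\section{Setting}
\label{sec:setting}

\subsection{Algebras, interactions, and dynamics}

Let \((\Gamma,d)\) be a countable metric space whose closed balls satisfy \(|\ball_R(x)|\le C_\Gamma(1+R)^{d_0}\).
The CAR algebra \(\A\) with \(r\) modes per site is generated by self-adjoint elements \(\gamma_\alpha\), where \(\alpha=(x,j)\in\Gamma\times\{1,\dots,2r\}\), with \(\{\gamma_\alpha,\gamma_{\alpha'}\}=2\delta_{\alpha\alpha'}\).
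We write \(x_\alpha\) for the site of \(\alpha\), \(\A_X\) for the subalgebra of \(X\subset\Gamma\), and \(\Theta\) for the parity automorphism.

An interaction \(\Psi\) assigns an even self-adjoint \(\Psi(Z)\in\A_Z\) to each nonempty finite \(Z\subset\Gamma\).
For a nondecreasing weight \(\xi\ge1\) and \(U\subset\Gamma\), put
\[
 \|\Psi\|_{\xi,U}:=\sup_{z\in U}\sum_{Z\ni z}|Z|\,\xi(\diam Z)\|\Psi(Z)\|,
 \qquad \|\Psi\|_\xi:=\|\Psi\|_{\xi,\Gamma},
\]
and let \(\mathfrak J_1\) be the set of interactions with \(\|\Psi\|_1<\infty\).

Let \((\Psi_s)\) be a termwise norm-continuous path with \(\sup_s\|\Psi_s\|_1<\infty\).
For finite \(\Lambda\), put \(H_s=\sum_{Z\subset\Lambda}\Psi_s(Z)\) and define automorphisms by
\begin{equation}
 \partial_s\beta^\Lambda_{s,t}(T)=-\I[H_s,\beta^\Lambda_{s,t}(T)],\qquad \beta^\Lambda_{t,t}(T)=T.
 \label{eq:flow}
\end{equation}
The cocycle \(\beta_{s,t}\) of the path is their pointwise norm limit as \(\Lambda\nearrow\Gamma\) (see Remark~\ref{rem:existence}).
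For a constant path \(\Psi\), this is the dynamics \(\tau^\Psi_{t-s}\).
A \emph{positive-energy representation} of \(\tau^\Psi\) is a unital representation \(\pi\) together with a self-adjoint \(L\ge0\) such that \(\E^{\I tL}\pi(A)\E^{-\I tL}=\pi(\tau_t^\Psi(A))\).

For a matrix \(k\) with blocks \(k_{xy}\), the Schur norm \(\|k\|^\Sch_\xi\) is the supremum of the row and column sums of \(\xi(d(x,y))\|k_{xy}\|\).
If \(k=k^*=-\overline k\), the quadratic interaction \(\Phi_k(Z):=\frac14\sum_{\{x_\alpha,x_{\alpha'}\}=Z}k_{\alpha\alpha'}\gamma_\alpha\gamma_{\alpha'}\) satisfies, in vector notation,
\begin{equation}
 \|\Phi_k\|_\xi\le C_r\|k\|^\Sch_\xi,\qquad \tau_t^{\Phi_k}(\gamma)=\E^{-\I tk}\gamma.
 \label{eq:quadratic}
\end{equation}

\subsection{The bulk interaction and its transport}

Fix \(h=h^*=-\overline h\) on \(\ell^2(\Gamma;\mathbb C^{2r})\) with no spectrum in \((-g,g)\), where \(g>0\).
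Its sign \(\sg:=\operatorname{sgn}h\) satisfies \(\sg^2=\1\) and \(\sg^{\mathsf T}=-\sg\).
The quasifree state \(\omega_0\) with covariance \(\omega_0(\gamma_\alpha\gamma_{\alpha'})=(\1+\sg)_{\alpha\alpha'}\) is a ground state of \(\Phi_h\) \cite{Araki}.
The bulk interaction is \(\Phi_\lambda:=\Phi_h+\lambda\mathcal V\).

\begin{hypothesis}[Ground-state transport]
\label{hyp:transport}
There is a termwise norm-continuous path of interactions \((\eta_s)_{|s|\le\lambda_0}\), with cocycle \(\beta_{s,t}\), such that \(\omega_\lambda:=\omega_0\circ\beta_{0,\lambda}\) is a ground state of \(\Phi_\lambda\) for \(|\lambda|\le\lambda_0\).
Moreover, one of the following holds.
\begin{itemize}
\item[(P)] The Schur norm of \(h\), the norm of \(\mathcal V\), and the norms of the \(\eta_s\) are bounded for the weights \((1+R)^{p_h}\), \((1+R)^{p_{\mathcal V}}\), and \((1+R)^{p_\eta}\), respectively, where \(p_h,p_{\mathcal V},p_\eta>d_0\). We then set
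\[
 p:=\min\{p_h,p_\eta\},\quad \nu:=\min\{p,p_{\mathcal V}\},\quad v(R):=(1+R)^\nu,\quad w(R):=(1+R)^p.
\]
\item[(S)] For some \(\mu>0\) and \(0<\theta<\tin\le1\), the quantities \(\|h\|_v^\Sch\), \(\|\mathcal V\|_v\) and \(\sup_s\|\eta_s\|_w\) are finite, where
\[
 v(R):=\E^{\mu R^{\tin}},\qquad w(R):=\E^{\mu R^\theta}.
\]
\end{itemize}
\end{hypothesis}

In both cases \(\log v\) and \(\log w\) are concave and vanish at zero, so \(v\) and \(w\) are submultiplicative.
We write \(C_h\ge\|h\|\) for the prescribed bound on the Schur norm of \(h\).

\subsection{Local excitation detectability}

Adjoin a second family \(\gamma'_\alpha\) of Majorana generators on the same sites, and call the resulting CAR algebra \(\B\supset\A\).
Interactions on \(\A\) are also interactions on \(\B\).
In particular, \(\beta_{s,t}\) extends to \(\B\) and fixes every \(\gamma'_\alpha\).
For \(\Psi\) on \(\A\), put \(\Psi^\st:=\Psi+\Phi'_{-h}\), where the prime indicates the second family.
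Define
\[
 c_\alpha:=\tfrac12(\gamma_\alpha+\I\gamma'_\alpha),\qquad n_x:=\sum_{x_\alpha=x}c_\alpha^*c_\alpha,
\]
and let \(\omega_\pv\) be the Fock vacuum of the annihilation operators \(c_\alpha\).
The change to product-vacuum coordinates is \(\sigma_\lambda:=\sigma_\st\circ\beta_{0,\lambda}\), where
\[
 \sigma_\st(\gamma)=\frac{\gamma+\I\sg\gamma'}{\sqrt2},\qquad
 \sigma_\st(\gamma')=\frac{\I\sg\gamma+\gamma'}{\sqrt2}.
\]

Fix a Schwartz function \(f\) such that \(\widehat f(E):=\int f(t)\E^{\I tE}\dd t\) vanishes on \([-3g/4,\infty)\) and equals one on \([-C_h,-g]\).
In case (S) we also require \(|f(t)|\le C\exp(-c|t|^{\theta/\tin})\).
The Gevrey filter of \cite{T} has these properties.
Write \(\tau_f^\Psi:=\int f(t)\tau_t^\Psi\,\dd t\) and
\[
 a_\alpha:=\sigma_\lambda^{-1}(c_\alpha),\qquad
 c_{f,\alpha}:=\sigma_\lambda\tau_f^{\Phi_\lambda^\st}(a_\alpha).
\]

\begin{hypothesis}[LED]
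\label{hyp:LED}
There are \(\vartheta<1\), a set \(\mathcal J\subset[-\lambda_0,\lambda_0]\), and kernels \(K_\lambda\ge0\) such that, for \(\lambda\in\mathcal J\) and \(x\in\Gamma\),
\begin{equation}
 n_x\le2\sum_{x_\alpha=x}c_{f,\alpha}^*c_{f,\alpha}+\sum_zK_\lambda(x,z)n_z.
 \label{eq:LED}
\end{equation}
In case (P), \(\sum_zK_\lambda(x,z)\le\vartheta\).
In case (S), \(\sum_z\E^{\mL d(x,z)^\theta}K_\lambda(x,z)\le\vartheta\) for a fixed \(\mL>0\).
\end{hypothesis}

The \emph{data} are \(C_\Gamma,d_0,r,g,\lambda_0,f,\vartheta\), the exponents and rates above, and upper bounds for the norms in Hypothesis~\ref{hyp:transport}.
Constants \(C\) depend only on the data and may change from line to line.

\section{Main results}
\label{sec:results}

\subsection{Local determination of low-energy states}

In case (P), set \(q:=\max\{\frac12+\frac{d_0}{2p},\frac\nu p\}\).
In case (S), fix any \(0<q\le1\).

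\begin{theorem}[Local determination]
\label{thm:main}
Assume Hypotheses~\ref{hyp:transport} and~\ref{hyp:LED}.
There are \(C,m>0\), depending only on the data and \(q\), with the following property.
Let \(\lambda\in\mathcal J\) and \(U\subset\Gamma\), and let \(\Xi\in\mathfrak J_1\) satisfy
\begin{equation}
 \Xi(Z)=\Phi_\lambda(Z)\ \text{ if }Z\subset U,\qquad
 \|\Xi(Z)\|\le\|\Phi_\lambda(Z)\|\ \text{ if }Z\cap U\ne\varnothing.
 \label{eq:Xi}
\end{equation}
Let \((\pi,L)\) be a positive-energy representation of \(\tau^\Xi\), and put \(P:=\1_{[0,3g/4]}(L)\).
Then, for every nonempty finite \(Y\subset\Gamma\), every \(k\in\mathbb N\), and every \(A=[A_{ij}]\in M_k(\A_Y)\),
\begin{equation}
 \bigl\|\bigl[P(\pi(A_{ij})-\omega_\lambda(A_{ij})\1)P\bigr]_{i,j=1}^k\bigr\|
 \le C(1+|Y|)^q\|A\|\,G(\dist(Y,U^c)).
 \label{eq:main}
\end{equation}
Here \(G(D):=(1+D)^{-\nu}\) in case \textup{(P)}, \(G(D):=\E^{-mD^\theta}\) in case \textup{(S)}, and \(G(\infty):=0\).
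\end{theorem}

This contains \cite[Theorem~3.1]{T}.
That theorem requires each term crossing the boundary of \(U\) to be kept or deleted, which is a special case of \eqref{eq:Xi}.
In case (P) it also assumes a cell partition of \(\Gamma\), and it uses a weight \(\E^{\kappa_0|Z|}\) in place of \(|Z|\) in the norm of \(\mathcal V\).
The corollaries on uniqueness, the GNS gap, distant defects and finite samples follow as in \cite{T}.
We do not revisit the further theorems of \cite{T} on local ground states, defect tails and correlations.

The next statement is also due to Teufel \cite[Section~9]{T}.

\begin{proposition}[LED at weak coupling]
\label{prop:weak}
Hypothesis~\ref{hyp:transport} implies Hypothesis~\ref{hyp:LED} with \(\vartheta=1/2\), on an interval \([-\lambda_1,\lambda_1]\) with \(\lambda_1>0\) determined by the remaining data.
\end{proposition}

\subsection{Proof strategy}

Filtering \(a_\alpha\) with the dynamics of \(\Xi^\st\) gives an operator that annihilates the low-energy space (Lemma~\ref{lem:rep}).
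Deep inside \(U\), this operator and its bulk counterpart are close to one and the same local operator (Proposition~\ref{prop:filter}).
Hence the first sum in \eqref{eq:LED} is small on the low-energy space, and a maximum principle shows that \(n_x\) is small there too (Proposition~\ref{prop:density}).
Resetting sites one at a time then compares any observable with its vacuum expectation (Lemma~\ref{lem:telescope}).

The main point is Proposition~\ref{prop:filter} in case (P), where the full power \(\nu>d_0\) must be kept at a cost that is only polynomial in time.
Let \(M(t)\) be the largest total oscillation that a localized operator can acquire by time \(t\).
Deleting the long interaction terms causes an error proportional to \(M(t)\).
That error in turn bounds the oscillations at distant sites.
The result is an inequality \(M(t)\le\mathrm{poly}(t)+\frac12M(t)\).

\subsection{Discussion of related literature}

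\paragraph{Local determination.}
The theorem, its hypotheses, and the outline in the first paragraph above come from \cite{T}.
So do the stacked representation and the localization of \eqref{eq:LED} by a vacuum expectation.
The doubling transformation is due to Hastings \cite{Hastings}.
For spin systems, Yarotsky \cite{Yarotsky} iterates excitation bounds, and Henheik, Teufel, and Wessel \cite{HTW} deduce stability under strong defects.
Variational arguments for frustration-free systems are given by Bachmann, De Roeck, Donvil, and Fraas \cite{BDDF} and, for power-law decay, by Capel, M\"obus, and Schmidt-Brauns \cite{CMS}.
The hypotheses of these works differ from those above.

\paragraph{Oscillation seminorms.}
Sums of single-site oscillations are classical tools of Dobrushin \cite{Dobrushin} and Liggett \cite{Liggett}.
Majewski and Zegarlinski \cite{MZ} use a quantum version.
They are closely related to the quantum Lipschitz constant of De Palma, Marvian, Trevisan, and Lloyd \cite{DMTL}, where telescoping over sites is also used to compare with product states.
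Rouz\'e and Stilck Fran\c{c}a \cite{RF} control that constant by Lieb--Robinson bounds, and Zhan et al.\ \cite{Zhan} use oscillator norms for dissipative ground-state preparation.
Lemma~\ref{lem:LR} is the usual Lieb--Robinson argument in this language; compare \cite{NSY,RWW}.

\paragraph{Long-range propagation.}
Splitting an interaction at a range \(\ell\) goes back to Foss-Feig et al.\ \cite{FossFeig} and Matsuta, Koma, and Nakamura \cite{MKN}.
Else et al.\ \cite{Else} improve such bounds by iteration, and Teufel and Wessel \cite{TW} treat fermions.
A bound with the full decay power and polynomial growth in time is quoted in \cite{T} from a companion paper, which we know only through those quotations.
We claim no priority for that bound.
Our contribution here is its one-step derivation from \eqref{eq:bootstrap}.

\section{Locality estimates from oscillations}
\label{sec:osc}

For one mode \(c=c_\alpha\), the map
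\begin{equation}
 T\longmapsto cc^*\,T\,cc^*+c^*\,\Theta(T)\,c
 \label{eq:reset}
\end{equation}
is unital and completely positive on \(\B\).
By the anticommutation relations, it kills every normal-ordered monomial containing \(c\) or \(c^*\) and fixes all other ones.
For \(X\subset\Gamma\), let \(\Res_X\) be the product of these maps over all modes in \(X\).
On local elements the product stabilizes, so \(\Res_X\) is defined for infinite \(X\) as well.
It is a unital completely positive projection onto \(\B_{X^c}\), with \(\Res_X\Res_{X'}=\Res_{X\cup X'}\) and \(\Res_\Gamma T=\omega_\pv(T)\1\).

For \(y\in\Gamma\) and \(\varphi:\Gamma\to[0,\infty)\), define
\[
 \osc_yT:=\|T-\Res_yT\|,\qquad \tn{T}_\varphi:=\sum_y\varphi(y)\osc_yT,\qquad \tn{T}:=\sum_y\osc_yT.
\]
Since the resets are commuting contractions,
\begin{equation}
 \osc_y\Res_XT\le\osc_yT\le2\dist(T,\B_{\Gamma\setminus\{y\}}).
 \label{eq:osc1}
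\end{equation}
If \(X=\{y_1,y_2,\dots\}\), then \(T-\Res_XT=\sum_n(\mathrm{id}-\Res_{y_n})\Res_{\{y_1,\dots,y_{n-1}\}}T\) in norm.
Also, an even \(H\in\B_Z\) commutes with \(\Res_ZT\).
Therefore
\begin{equation}
 \|T-\Res_XT\|\le\sum_{y\in X}\osc_yT,\qquad
 \|[H,T]\|\le2\|H\|\sum_{z\in Z}\osc_zT.
 \label{eq:osc2}
\end{equation}
All statements in this section hold with the same proofs on \(\B\otimes M_k\), with every map tensored with the identity.

\begin{lemma}
\label{lem:LR}
Let \(\beta_{s,t}\) be the cocycle of a path of interactions on \(\B\) with \(\|\Psi_s\|_\xi\le J\).
Suppose that \(\varphi(y)\le\xi(\diam Z)\varphi(z)\) whenever \(y,z\in Z\) and \(\Psi_s(Z)\ne0\) for some \(s\).
Then
\[
 \tn{\beta_{s,t}(T)}_\varphi\le\E^{4J|t-s|}\tn{T}_\varphi.
\]
\end{lemma}

\begin{proof}
By Fatou's lemma, it suffices to treat \(T_s:=\beta^\Lambda_{s,t}(T)\) for finite \(\Lambda\).
Fix \(y\) and write \(H_s=H_s'+H_s''\), where \(H_s''\) collects the terms containing \(y\).
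By \eqref{eq:reset}, \(\Res_y\) commutes with \([H_s',\cdot\,]\).
Thus \(N_s:=T_s-\Res_yT_s\) solves
\[
 \partial_sN_s=-\I[H_s',N_s]-\I(\mathrm{id}-\Res_y)[H_s'',T_s].
\]
The first term generates an isometric flow.
Let \(I\) be the interval between \(s\) and \(t\). Then \eqref{eq:osc2} gives
\begin{equation}
 \osc_yT_s\le\osc_yT+4\int_I\ \sum_{y\in Z\subset\Lambda}\|\Psi_{s'}(Z)\|\sum_{z\in Z}\osc_zT_{s'}\,\dd s'.
 \label{eq:gronwall}
\end{equation}
Multiply by \(\varphi(y)\), sum over \(y\), and use \(\sum_{y\in Z}\varphi(y)\le|Z|\xi(\diam Z)\varphi(z)\).
This gives \(\tn{T_s}_\varphi\le\tn{T}_\varphi+4J\int_I\tn{T_{s'}}_\varphi\,\dd s'\).
Only the finitely many oscillations at sites of \(\Lambda\) depend on time, so Gronwall's inequality applies.
\end{proof}

\begin{remark}
\label{rem:existence}
The same inequality shows that the cocycle exists.
For local \(T\), iterating \eqref{eq:gronwall} bounds \(\osc_zT_{s'}\) by a function \(F_{s'}(z)\) that is independent of \(\Lambda\) and has bounded \(\ell^1\)-norm on \(I\).
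By Duhamel's formula and \eqref{eq:osc2}, enlarging \(\Lambda\) changes \(T_s\) by at most \(2\int_I\sum_zF_{s'}(z)\sum_{z\in Z\not\subset\Lambda}\|\Psi_{s'}(Z)\|\,\dd s'\).
This tends to zero by dominated convergence.
\end{remark}

\section{Product-vacuum coordinates and low-energy vectors}
\label{sec:coordinates}

We first show that \(\sg\) inherits the decay of \(h\).
This is a form of Wiener's lemma \cite{Sun}, and we include a proof by Brandenburg's squaring argument \cite{Brandenburg}.

\begin{lemma}
\label{lem:sign}
One has \(\|\sg\|_w^\Sch\le C\), after decreasing \(\mu\) in case \textup{(S)} to a value determined by the data.
\end{lemma}

\begin{proof}
Put \(F:=\1-h^2/C_h^2\).
Then \(\|F\|\le\varrho:=1-g^2/(2C_h^2)\) and \(\sg=C_h^{-1}h\sum_{n\ge0}4^{-n}\binom{2n}{n}F^n\).
The Schur norms are submultiplicative, so it suffices to find \(N\), determined by the data, with \(\|F^N\|_w^\Sch\le1/2\).

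Write \(|k|_s\) for the Schur norm with weight \((1+R)^s\).
Take \(s=p\) in case (P) and \(s=1\) in case (S).
The inequality \((1+R+R')^s\le2^s[(1+R)^s+(1+R')^s]\) gives \(|k^2|_s\le C|k|_s|k|_0\).
Splitting rows and columns at distance \(R\ge1\) gives \(|k|_0\le CR^{d_0}\|k\|+R^{-s}|k|_s\).
Choose \(R^{s+d_0}=|k|_s/\|k\|\) and put \(\delta:=d_0/(s+d_0)<1\). Then
\[
 |k^2|_s\le C|k|_s^{1+\delta}\|k\|^{1-\delta}.
\]
The numbers \(b_n:=\varrho^{-2^n}|F^{2^n}|_s\) thus satisfy \(b_{n+1}\le Cb_n^{1+\delta}\).
Hence \(\log b_n\le C(n+1)(1+\delta)^n=o(2^n)\), and \(|F^N|_s\le1/4\) for some \(N=2^n\).
This settles case (P).
In case (S), H\"older's inequality gives \(\|F^N\|^\Sch_{w^\epsilon}\le|F^N|_0^{1-\epsilon}(\|F^N\|_w^\Sch)^\epsilon\le1/2\) for small \(\epsilon>0\).
Replace \(\mu\) by \(\epsilon\mu\).
\end{proof}

Let \(\omega_\aux\) be the quasifree ground state of \(\Phi'_{-h}\), with covariance \(\1-\sg\).

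\begin{lemma}
\label{lem:coordinates}
For \(|\lambda|\le\lambda_0\), the state \(\omega_\pv\circ\sigma_\lambda\) is the product of \(\omega_\lambda\) and \(\omega_\aux\).
Moreover, for nonempty \(X\subset\Gamma\) and \(T\in\B_X\otimes M_k\),
\begin{equation}
 \sum_yw(\dist(y,X))\osc_y\sigma_\lambda^{\pm1}(T)\le C\tn{T}.
 \label{eq:sigma}
\end{equation}
\end{lemma}

\begin{proof}
Since \(\gamma=c+c^*\) and \(\gamma'=-\I(c-c^*)\),
\[
 \sqrt2\,\sigma_\st(\gamma)=(\1+\sg)c+(\1-\sg)c^*,\qquad
 \sqrt2\,\sigma_\st(\gamma')=\I(\sg-\1)c+\I(\sg+\1)c^*.
\]
Using \(\sg^{\mathsf T}=-\sg\) and \(\sg^2=\1\), we find that the quasifree state \(\omega_\pv\circ\sigma_\st\) has covariance \((\1+\sg)\oplus(\1-\sg)\).
Composing with \(\beta_{0,\lambda}\) proves the first claim.

By \eqref{eq:quadratic}, \(\sigma_\st\) is the time-one map of the quadratic interaction with matrix \(-\frac\pi4\bigl(\begin{smallmatrix}0&\sg\\ \sg&0\end{smallmatrix}\bigr)\).
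Its \(w\)-norm is bounded by Lemma~\ref{lem:sign}.
Apply Lemma~\ref{lem:LR} to both factors of \(\sigma_\lambda^{\pm1}\), with \(\xi=w\) and \(\varphi(y)=w(\dist(y,X))\).
Finally, \(\tn{T}_\varphi=\tn{T}\) because \(T\) is supported in \(X\).
\end{proof}

\begin{lemma}
\label{lem:rep}
Let \(\Xi\in\mathfrak J_1\), let \((\pi,L)\) be a positive-energy representation of \(\tau^\Xi\) on \(\mathcal H\), and put \(P=\1_{[0,3g/4]}(L)\).
There are a unital representation \(\pi_\st\) of \(\B\) and an isometry \(W\) from \(P\mathcal H\) into its representation space such that
\[
 W^*\pi_\st(A)W=P\pi(A)|_{P\mathcal H}\quad(A\in\A),\qquad
 \pi_\st\bigl(\tau_f^{\Xi^\st}(T)\bigr)W=0\quad(T\in\B).
\]
\end{lemma}

\begin{proof}
Let \((\pi_\aux,\Omega)\) be the GNS representation of the even ground state \(\omega_\aux\).
Its dynamics is implemented by an operator \(L_\aux\ge0\) with \(L_\aux\Omega=0\) \cite[Proposition~5.3.19]{BR}.
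Parity is implemented by a self-adjoint unitary \(\mathcal P\) that fixes \(\Omega\) and commutes with \(\E^{\I tL_\aux}\).
Set
\[
 \pi_\st(\gamma_\alpha):=\pi(\gamma_\alpha)\otimes\mathcal P,\qquad
 \pi_\st(\gamma'_\alpha):=\1\otimes\pi_\aux(\gamma'_\alpha),\qquad
 W\psi:=\psi\otimes\Omega.
\]
These operators satisfy the anticommutation relations, and \(\mathcal P\Omega=\Omega\) gives the first identity.
The operator \(\mathbb L:=L\otimes\1+\1\otimes L_\aux\ge0\) implements \(\tau^{\Xi^\st}\), as one checks on the generators.
The range of \(W\) lies in its spectral subspace for \([0,3g/4]\).

The second identity is the standard energy-transfer argument \cite{Arveson}.
For \(\chi\) in the range of \(W\) and any vector \(\zeta\),
\[
 \bigl\langle\zeta,\pi_\st(\tau_f^{\Xi^\st}(T))\chi\bigr\rangle=\operatorname{Tr}(\pi_\st(T)\varrho),\qquad
 \varrho:=\int f(t)\,|\E^{-\I t\mathbb L}\chi\rangle\langle\E^{-\I t\mathbb L}\zeta|\,\dd t,
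\]
where the integral converges in trace norm.
By Fubini's theorem, each matrix element of \(\varrho\) is an integral of \(\widehat f(E-E')\) against spectral measures supported in \(E\ge0\) and \(E'\le3g/4\).
The integrand vanishes there, so \(\varrho=0\).
\end{proof}

\section{Filtered operators and their local approximation}
\label{sec:filter}

Fix \(J\ge1\).
Call \(a\in\B\) \emph{centered at \(x\)} if \(\|a\|\le1\) and \(\sum_yw(d(x,y))\osc_ya\le J\).
By \eqref{eq:sigma} and \eqref{eq:Xi}, we can choose \(J\) from the data so that every \(a_\alpha\) is centered at \(x_\alpha\) and
\[
 \|\Phi_\lambda^\st\|_v\le J,\qquad \|\Xi^\st\|_{v,U}\le J.
\]
Put \(G_0(R):=(1+R)^{-\nu}\) in case (P) and \(G_0(R):=\E^{-m_0R^\theta}\) in case (S).
The rate \(m_0\in(0,\mu/2]\) is determined by the data in the following proof.

\begin{proposition}
\label{prop:filter}
Let \(a\) be centered at \(x\), let \(R>0\), and put \(B:=\ball_R(x)\).
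Let \(\Psi\in\mathfrak J_1\) be an interaction on \(\B\) with \(\|\Psi\|_{v,B}\le J\).
There is \(b\in\B_B\), depending on \(\Psi\) only through its terms inside \(B\), such that
\[
 \|\tau_f^\Psi(a)-b\|\le CG_0(R).
\]
Moreover, \(\tn{b}\le C\) in case \textup{(P)} and \(\tn{b}\le C(1+R)^{d_0}\) in case \textup{(S)}.
\end{proposition}

\begin{proof}
Let \(M(t)\) be the supremum of \(\tn{\tau_s^{\Psi'}(a')}\) over all \(|s|\le|t|\), all \(\Psi'\) with \(\|\Psi'\|_v\le J\), and all \(a'\) centered at some site.
Lemma~\ref{lem:LR} gives \(M(t)\le J\E^{4J|t|}\).

\emph{Step 1: truncation at range \(\ell\).}
Let \(0<\ell\le R/3\).
Let \(\Psi^\ell\) consist of the terms of \(\Psi\) with \(Z\subset B\) and \(\diam Z\le\ell\), and set
\[
 a_s^\ell:=\tau_s^{\Psi^\ell}\bigl(\Res_{\ball_\ell(x)^c}\,a\bigr)\in\B_B.
\]
By \eqref{eq:osc1} and \eqref{eq:osc2}, \(a_0^\ell\) is centered at \(x\) and \(\|a-a_0^\ell\|\le J/w(\ell)\).
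In particular, \(\tn{a_s^\ell}\le M(s)\).

Concavity of \(\log v\) gives \(v(\ell)^{\rho/\ell}\le v(\rho)\) for \(0\le\rho\le\ell\).
Lemma~\ref{lem:LR} therefore applies to \(\Psi^\ell\) with \(\varphi(y)=v(\ell)^{\dist(y,\ball_\ell(x))/\ell}\).
Since \(\tn{a_0^\ell}_\varphi\le J\), it yields
\begin{equation}
 \sum_{z:\,d(x,z)>R-\ell}\osc_za_s^\ell\le J\E^{4J|s|}\,v(\ell)^{-(R-2\ell)/\ell}.
 \label{eq:short}
\end{equation}

Duhamel's formula, applied in finite volume, and \eqref{eq:osc2} give
\[
 \|\tau_t^\Psi(a_0^\ell)-a_t^\ell\|
 \le2|t|\sup_{|s|\le|t|}\sum_{z\in B}\osc_za_s^\ell\sum_{Z\ni z}\|\Psi(Z)-\Psi^\ell(Z)\|.
\]
Only sites of \(B\) occur, because \(a_s^\ell\) has no oscillation elsewhere.
This is why the strength of \(\Psi\) outside \(B\) plays no role.
The terms with \(\diam Z>\ell\) contribute at most \(J/v(\ell)\) to the inner sum.
The other omitted terms leave \(B\), so they occur only if \(d(x,z)>R-\ell\), and they contribute at most \(J\).
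Together with \eqref{eq:short}, this gives
\begin{equation}
 \|\tau_t^\Psi(a)-a_t^\ell\|
 \le\frac J{w(\ell)}+2J|t|\left(\frac{M(t)}{v(\ell)}+J\E^{4J|t|}\,v(\ell)^{-(R-2\ell)/\ell}\right).
 \label{eq:truncation}
\end{equation}
The left side is also at most \(2\).

\emph{Step 2: case \textup{(S)}.}
Take \(\ell=R/3\) and \(b:=\int f(t)a_t^\ell\,\dd t\).
Then \(\tn{b}\le2|B|\,\|f\|_{L^1}\).
Define \(t_0\) by \(\E^{8Jt_0}=v(\ell)\), so that \(t_0\) is a constant multiple of \(R^{\tin}\).
Use \eqref{eq:truncation} for \(|t|\le t_0\) and the bound \(2\) otherwise.
The decay of \(f\) gives
\[
 \|\tau_f^\Psi(a)-b\|\le\frac C{w(\ell)}+\frac C{v(\ell)^{1/2}}+2\int_{|t|>t_0}|f(t)|\,\dd t\le C\E^{-m_0R^\theta}.
\]

\emph{Step 3: case \textup{(P)}.}
Define \(c\) by \(2^{\nu c}=\E^{4J}\), and take \(\ell=\ell(t):=R/(3+c|t|)\).
If \(\ell\ge1\), then
\[
 \E^{4J|t|}v(\ell)^{-(R-2\ell)/\ell}=\E^{4J|t|}v(\ell)^{-1-c|t|}\le1/v(\ell).
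\]
Since \(w\ge v\), the left side of \eqref{eq:truncation} is then at most \(C(1+|t|)(1+M(t))/v(\ell)\).
For \(\ell<1\) this bound is trivial.
As \(1+\ell\ge(1+R)/(3+c|t|)\), we obtain
\begin{equation}
 \|\tau_t^\Psi(a)-a_t^{\ell(t)}\|\le C(1+|t|)^{\nu+1}(1+M(t))(1+R)^{-\nu}.
 \label{eq:poly}
\end{equation}

We now use \eqref{eq:poly} to bound \(M\) itself.
Let \(s,\Psi',a'\) be as in the definition of \(M(t)\), with \(a'\) centered at \(x'\).
For \(y\ne x'\), apply \eqref{eq:poly} to them with radius \(d(x',y)/2\).
The approximant is supported away from \(y\), so \eqref{eq:osc1} gives
\[
 \osc_y\tau_s^{\Psi'}(a')\le C(1+|t|)^{\nu+1}(1+M(t))(1+d(x',y))^{-\nu}.
\]
Let \(\rho\ge1\).
Sum this bound over \(d(x',y)>\rho\), and use \(\osc_y\le2\) at the remaining sites.
Volume growth and \(\nu>d_0\) give
\begin{equation}
 M(t)\le C\rho^{d_0}+C(1+|t|)^{\nu+1}\rho^{d_0-\nu}(1+M(t)).
 \label{eq:bootstrap}
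\end{equation}
Choose \(\rho\) to be a large constant times \((1+|t|)^{(\nu+1)/(\nu-d_0)}\), so that the coefficient of \(1+M(t)\) is at most \(1/2\).
Since \(M(t)\) is finite,
\[
 M(t)\le C(1+|t|)^{d_0(\nu+1)/(\nu-d_0)}.
\]
Set \(b:=\int f(t)a_t^{\ell(t)}\dd t\).
The integrand is piecewise continuous because \(B\) is finite.
As \(f\) is a Schwartz function, \eqref{eq:poly} gives \(\|\tau_f^\Psi(a)-b\|\le C(1+R)^{-\nu}\), and \(\tn{b}\le\int|f(t)|M(t)\,\dd t\le C\).
\end{proof}

\begin{corollary}
\label{cor:local}
Let \(|\lambda|\le\lambda_0\), let \(\Xi\in\mathfrak J_1\) satisfy \eqref{eq:Xi}, and suppose that \(R>0\) and \(\ball_R(x_\alpha)\subset U\).
There is \(\widetilde c_\alpha\in\B_{\ball_{2R}(x_\alpha)}\) with
\[
 \|c_{f,\alpha}-\widetilde c_\alpha\|+\|\sigma_\lambda\tau_f^{\Xi^\st}(a_\alpha)-\widetilde c_\alpha\|\le CG_0(R).
\]
\end{corollary}

\begin{proof}
The interactions \(\Phi_\lambda^\st\) and \(\Xi^\st\) agree inside \(\ball_R(x_\alpha)\).
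Proposition~\ref{prop:filter} therefore gives the same approximant \(b\) for both.
Let \(\widetilde c_\alpha\) be \(\sigma_\lambda(b)\) with all sites outside \(\ball_{2R}(x_\alpha)\) reset.
By \eqref{eq:osc2} and \eqref{eq:sigma}, \(\|\sigma_\lambda(b)-\widetilde c_\alpha\|\le C\tn{b}/w(R)\le CG_0(R)\).
\end{proof}

\section{Excitation densities and local state estimates}
\label{sec:densities}

Fix \(\lambda,U,\Xi,\pi,L,Y\) as in Theorem~\ref{thm:main}, and assume \(P\ne0\).
With \(\pi_\st\) and \(W\) from Lemma~\ref{lem:rep}, put
\[
 \pi_\pv:=\pi_\st\circ\sigma_\lambda^{-1},\qquad \Q(T):=W^*\pi_\pv(T)W,\qquad u_x:=\|\Q(n_x)\|\le2r.
\]
The map \(\Q\) is unital and positive, and \(\|\Q(T^*T)\|=\|\pi_\pv(T)W\|^2\).

Fix a finite \(D\) with \(0\le D\le\dist(Y,U^c)\), and set \(D_x:=\max\{0,D-\dist(x,Y)\}\).
This function is \(1\)-Lipschitz and satisfies \(D_x\le\dist(x,U^c)\).
In case (S), we define \(G\) for now with \(m:=\min\{4^{-\theta}m_0,\mL/2\}\).

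\begin{proposition}
\label{prop:density}
One has \(u_x\le CG(D_x)^2\) for every \(x\in\Gamma\).
\end{proposition}

\begin{proof}
In case (P), choose \(0<\epsilon\le1/2\) with \(\kappa:=\vartheta(1-\epsilon)^{-2\nu}<1\).
In case (S), put \(\epsilon:=1/2\) and \(\kappa:=\vartheta\).

Suppose that \(D_x\ge1\), and let \(B:=\ball_{\epsilon D_x}(x)\).
Apply Corollary~\ref{cor:local} with \(R=\epsilon D_x/2\), and note that \(G_0(R)\le CG(D_x)\).
By Lemma~\ref{lem:rep}, for each \(\alpha\) at \(x\) the operator \(\widetilde c_\alpha\in\B_B\) satisfies
\[
 \|c_{f,\alpha}-\widetilde c_\alpha\|+\|\pi_\pv(\widetilde c_\alpha)W\|\le CG(D_x).
\]
Thus \eqref{eq:LED} implies
\[
 n_x\le4\sum_{x_\alpha=x}\widetilde c_\alpha^{\,*}\widetilde c_\alpha+CG(D_x)^2\1+\sum_zK_\lambda(x,z)n_z.
\]
Apply the positive map \(\Res_{B^c}\).
It kills \(n_z\) for \(z\notin B\) and fixes every other term.
Applying \(\Q\) and taking norms, we obtain
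\begin{equation}
 u_x\le CG(D_x)^2+\sum_{z\in B}K_\lambda(x,z)u_z.
 \label{eq:maximum}
\end{equation}
For \(z\in B\), the ratio \(G(D_z)^2/G(D_x)^2\) is at most \((1-\epsilon)^{-2\nu}\) in case (P) and at most \(\E^{\mL d(x,z)^\theta}\) in case (S).
Hence \(\sum_{z\in B}K_\lambda(x,z)G(D_z)^2\le\kappa G(D_x)^2\).

The number \(N:=\sup_xu_x/G(D_x)^2\) is finite, because \(D_x\le D<\infty\).
The ratio is at most \(C\) if \(D_x<1\), and at most \(C+\kappa N\) otherwise, by \eqref{eq:maximum}.
So \(N\le C/(1-\kappa)\).
\end{proof}

For finite \(X\), let \(\Pi_X:=\prod_{x_\alpha\in X}c_\alpha c_\alpha^*\) be the local vacuum projection.
It satisfies \(\1-\Pi_X\le\sum_{y\in X}n_y\).
As before, maps on \(\B\) act entrywise on \(\B\otimes M_k\).

\begin{lemma}
\label{lem:telescope}
For \(T\in\B\otimes M_k\) and finite \(X\subset\Gamma\),
\[
 \|\Q(T-\Res_\Gamma T)\|\le4\|T\|\Bigl(\sum_{y\in X}u_y\Bigr)^{1/2}+2\sum_{y\notin X}u_y^{1/2}\osc_yT.
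\]
\end{lemma}

\begin{proof}
Let \(T':=T-\Res_XT\).
A normal-ordered monomial with a factor from \(X\) vanishes when placed between two copies of \(\Pi_X\).
Hence \(\Pi_XT'\Pi_X=0\), that is, \(T'=(\1-\Pi_X)T'+\Pi_XT'(\1-\Pi_X)\).
Since \(\|\pi_\pv(\1-\Pi_X)W\|^2\le\sum_{y\in X}u_y\), it follows that
\begin{equation}
 \|\Q(T-\Res_XT)\|\le2\|T-\Res_XT\|\Bigl(\sum_{y\in X}u_y\Bigr)^{1/2}.
 \label{eq:onestep}
\end{equation}
Enumerate \(X^c=\{y_1,y_2,\dots\}\) and put \(T_n:=\Res_{X\cup\{y_1,\dots,y_{n-1}\}}T\). Then
\[
 T-\Res_\Gamma T=(T-\Res_XT)+\sum_n(T_n-\Res_{y_n}T_n).
\]
Apply \eqref{eq:onestep} to every term, with \(\{y_n\}\) in place of \(X\) in the sum.
Finally, \(\osc_{y_n}T_n\le\osc_{y_n}T\) by \eqref{eq:osc1}.
\end{proof}

\section{Proof of local determination}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of Section~\ref{sec:densities}.
Assume \(\|A\|=1\) and put \(T:=\sigma_\lambda(A)\).
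By Lemmas~\ref{lem:coordinates} and~\ref{lem:rep}, the left side of \eqref{eq:main} equals \(\Delta:=\|\Q(T-\Res_\Gamma T)\|\), and \(\Delta\le2\).
Write \(\rho_y:=\dist(y,Y)\).
The function \(1/G\) is nondecreasing and submultiplicative, and \(D\le D_y+\rho_y\).
Proposition~\ref{prop:density} and \eqref{eq:sigma} therefore give
\begin{equation}
 u_y^{1/2}\le CG(D_y)\le C\frac{G(D)}{G(\rho_y)},\qquad
 \sum_yw(\rho_y)\osc_yT\le C|Y|.
 \label{eq:final}
\end{equation}

In case (S), one has \(1/G\le w\).
Lemma~\ref{lem:telescope} with \(X=\varnothing\) gives \(\Delta\le C|Y|G(D)\).
Combining this with \(\Delta\le2\) yields \(\Delta\le2(C|Y|G(D))^q\).
Now replace \(m\) by \(qm\).

In case (P), put \(\rho:=|Y|^{1/p}\ge1\).
If \(D<2\rho\), then \(|Y|^{\nu/p}G(D)\ge3^{-\nu}\), and the bound \(\Delta\le2\) suffices.
Otherwise take \(X:=\{y:\rho_y\le\rho\}\).
Then \(|X|\le C|Y|\rho^{d_0}\), and \(D_y\ge D/2\) on \(X\).
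For \(y\notin X\), one has \(1/G(\rho_y)\le\rho^{\nu-p}w(\rho_y)\).
Lemma~\ref{lem:telescope} and \eqref{eq:final} give
\[
 \Delta\le C\bigl(|Y|^{1/2}\rho^{d_0/2}+|Y|\rho^{\nu-p}\bigr)G(D)
 =C\bigl(|Y|^{\frac12+\frac{d_0}{2p}}+|Y|^{\frac\nu p}\bigr)G(D).
\]

In both cases \(\Delta\le C|Y|^qG(D)\), with \(C\) independent of \(D\) and \(k\).
Letting \(D\) increase to \(\dist(Y,U^c)\), which may be infinite, proves \eqref{eq:main}.
\end{proof}

\section{Local excitation detectability at weak coupling}
\label{sec:weak}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Fix \(\alpha\), and put \(x:=x_\alpha\) and \(e:=c_{f,\alpha}-c_\alpha\).
We first record three properties of \(e\).

\emph{Vacuum annihilation.}
Ground states are invariant under their dynamics \cite[Proposition~5.3.19]{BR}.
By Lemma~\ref{lem:coordinates}, \(\omega_\pv\) is therefore invariant under \(\sigma_\lambda\tau_t^{\Phi_\lambda^\st}\sigma_\lambda^{-1}\).
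So every time translate of \(c_\alpha\) annihilates the vacuum vector, and \(\omega_\pv(e^*e)=0\).

\emph{Locality.}
Corollary~\ref{cor:local} with \(U=\Gamma\) gives \(\dist(e,\B_{\ball_{2R}(x)})\le CG_0(R)\).

\emph{Smallness.}
Put \(a^0:=\sigma_\st^{-1}(c)=[(\1+\sg)\gamma+\I(\1-\sg)\gamma']/\sqrt8\).
By \eqref{eq:quadratic}, \(\tau_t^{\Phi_0^\st}(a^0)=\E^{-\I t|h|}a^0\).
Hence \(\tau_f^{\Phi_0^\st}(a^0)=\widehat f(-|h|)a^0=a^0\).
Duhamel's formula, \eqref{eq:osc2} and Lemma~\ref{lem:LR} give
\[
 \|a_\alpha-a^0_\alpha\|\le C|\lambda|,\qquad
 \|(\tau_t^{\Phi_\lambda^\st}-\tau_t^{\Phi_0^\st})(a^0_\alpha)\|\le C|\lambda t|\E^{4J|t|}.
\]
Thus \(\|e\|\le\epsilon(\lambda):=C|\lambda|+\int|f(t)|\min\{2,C|\lambda t|\E^{4J|t|}\}\,\dd t\), and \(\epsilon(\lambda)\to0\) as \(\lambda\to0\).

Now list the sites \(y_1=x,y_2,\dots\) by increasing distance from \(x\), and put \(X_n:=\{y_1,\dots,y_{n-1}\}\).
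For finite \(X\), the operator \(e_X:=\Res_{X^c}e\) satisfies \(\omega_\pv(e_X^*e_X)\le\omega_\pv(e^*e)=0\) by the Schwarz inequality.
Hence \(e_X\Pi_X=0\), and \(\|e\Pi_X\|\le\|e-e_X\|\le2\dist(e,\B_X)\).
It follows that
\[
 \|e\Pi_{X_n}\|\le F_\lambda(d(x,y_n)),\qquad F_\lambda(R):=\min\{\epsilon(\lambda),CG_0(R/4)\},
\]
and that \(e=\sum_ne\Pi_{X_n}(\1-\Pi_{y_n})\) in norm.
The Cauchy--Schwarz inequality and \(\1-\Pi_y\le n_y\) give
\[
 e^*e\le\Sigma_x\sum_zF_\lambda(d(x,z))n_z,\qquad \Sigma_x:=\sum_yF_\lambda(d(x,y)).
\]
Since \(c_\alpha^*c_\alpha\le2c_{f,\alpha}^*c_{f,\alpha}+2e^*e\), inequality \eqref{eq:LED} holds with \(K_\lambda(x,z):=4r\Sigma_xF_\lambda(d(x,z))\).

In case (S), take \(\mL:=4^{-\theta}m_0/2\).
By volume growth, and by \(\nu>d_0\) in case (P), the required row sums are bounded with tails that are small uniformly in \(x\) and \(\lambda\).
On a ball of fixed radius they are at most a constant times \(\epsilon(\lambda)\).
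They therefore tend to zero uniformly in \(x\) as \(\lambda\to0\), and are at most \(1/2\) for \(|\lambda|\le\lambda_1\).
\end{proof}

\end{document}
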